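\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\arm}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\dout}{\partial^{\textrm{out}}}

\begin{document}

\title{Forest fires with boundary ignitions:\\ a short proof via interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Trees grow at rate $1$ in a hexagon of radius $N$ in the triangular lattice, lightning strikes the boundary at rate $\zeta \in (0,\infty]$, and burnt vertices never recover. Van den Berg and Nolin proved that the probability for the center to burn tends to $0$ as $N \to \infty$, and that it is at least $N^{-5/52-o(1)}$.

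We give a simpler proof of both statements. A critical percolation interface approaches the boundary so rarely that, with probability bounded away from $0$, no fire touches it before the critical time. This follows from one first-moment estimate, which replaces the cone sites and the second-moment argument of the original proof.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Let $H_N$ be the set of vertices of the triangular lattice within graph distance $N$ of the origin, and let $\dout H_N$ be the set of vertices at distance $N+1$. We consider the following process on $H_N$. Every vertex is vacant at time $0$, and turns occupied at rate $1$. Lightning strikes each $u \in \dout H_N$ at rate $\zeta \in (0,\infty]$, and a strike instantly burns every occupied cluster of $H_N$ which contains a neighbor of $u$. For $\zeta = \infty$, this means that a cluster burns as soon as it is adjacent to $\dout H_N$. There are no recoveries: a burnt vertex stays burnt. We write $\PP_N$ for the law of the process.

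This is a variant of the Drossel-Schwabl model \cite{DrSc1992}, in which lightning may strike anywhere. Ignition from the boundary was studied by Graf \cite{Gr2014}, \cite{Gr2016} in the half-plane, and then by van den Berg and Nolin \cite{BN2025}. Without fires, the configuration at time $t$ would be Bernoulli site percolation with parameter $p(t) := 1-e^{-t}$, which is critical at $t_c := \log 2$. The question is what happens to the giant cluster that starts to form at that time. One might expect the small fires that came earlier to have cut it off from the boundary. It turns out that they have not, and that it burns shortly after $t_c$, when its density is still low.

\subsection{Main result}

We give a new proof of the following result, which is Theorem~1.1 of \cite{BN2025}.

\begin{theorem}[van den Berg and Nolin] \label{thm:main}
For every $\zeta \in (0,\infty]$, the process without recoveries in $H_N$ satisfies
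\begin{equation} \label{eq:main}
\lim_{N \to \infty} \PP_N(0 \text{ is eventually burnt}) = 0.
\end{equation}
In addition, for every $\delta > 0$ and all large enough $N$,
\begin{equation} \label{eq:main_quant}
\PP_N(0 \text{ is eventually burnt}) \geq N^{-\frac{5}{52} - \delta}.
\end{equation}
\end{theorem}

Both assertions come from the burning of one circuit. Shortly after $t_c$, an occupied circuit forms at a distance $n \approx N^{12/13}$ from the boundary, beyond the reach of the fires so far. Suppose that it is joined to the boundary by an occupied path which no fire has cut. Then it soon burns, together with everything attached to it, and whatever remains inside is safe forever.

The difficulty is to find such a path. We take the occupied side of an \emph{interface} at time $t_c$, and call it a \emph{fuse}. If a fuse of size $n$ passes within distance $r$ of a boundary vertex $u$, then its two sides form an occupied and a vacant arm in the half-plane, from distance $r$ to distance $n$ around $u$. This has probability $O(r/n)$. To burn the fuse before $t_c$, the vertex $u$ must also start a fire of radius $r$. This involves only the vertices closer to $u$, and has probability at most $r^{-13/12+o(1)}$. Summing over $O(n)$ vertices $u$ and over dyadic $r$, the mean number of strikes that threaten the fuse is at most of order
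$$n \sum_{r = 1,2,4,\ldots} \frac{r}{n} \cdot r^{-\frac{13}{12}+o(1)} = O(1).$$
Since strikes are Poissonian, there are none with probability bounded away from $0$. The boundary has room for about $N/n$ independent attempts, so one of them succeeds.

\subsection{Discussion}

The plan of burning a circuit through a critical connection to the boundary is taken from \cite{BN2025}, as is the scale $N^{12/13}$. The exponent $\frac{13}{12}$ for the radius of a fire is due to Graf \cite{Gr2016}. It reappears in Lemmas~3.1 and 4.1 of \cite{BN2025}, and our proof of Lemma~\ref{lem:reach} follows Graf's splitting of the time interval.

What is new is the way in which the connection is obtained. In \cite{BN2025}, it starts from a \emph{cone site}, a boundary vertex with a long arm inside a cone that the fires have avoided. A given vertex is unlikely to be a cone site, so their existence is proved by counting them. This takes one-point and two-point estimates, a localized version of the definition, and a variance bound. These rest in turn on the one-arm exponent in cones of general angle, and on quasi-multiplicativity in cones. None of these steps is needed here. In their place we use the half-plane two-arm bound \eqref{eq:two_arm}, a classical estimate which does not depend on conformal invariance. We also treat finite and infinite $\zeta$ by the same argument.

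The count of cone sites locates the time of the large fire more precisely than we do, but Theorem~\ref{thm:main} does not require this. We do not consider the other results of \cite{BN2025}, on recoveries and on the half-plane process.

\subsection{Organization of the paper}

Section~\ref{sec:percolation} lists the facts about Bernoulli percolation that we use. In Section~\ref{sec:fuses}, we bound the reach of a fire and show that fuses survive. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. The appendix contains the derivation of one standard input, the half-plane form of Kesten's near-critical stability.

\section{Near-critical percolation in 2D} \label{sec:percolation}

\subsection{Setting and notations}

The triangular lattice has vertex set $V = \ZZ + e^{i\pi/3}\ZZ$. The graph distance from $0$ to $x$ is denoted by $|x|$. It is the restriction of a norm whose balls are hexagons, and all distances below refer to it. Under $\PP_p$, the vertices are independently occupied with probability $p$, and vacant otherwise. Let $\theta(p)$ be the probability that $0$ lies in an infinite occupied cluster. We use the characteristic length $L$ of \cite{No2008}. For $p < \frac12$, $L(p)$ is the least $m$ such that an $m \times m$ rhombus has an occupied horizontal crossing with probability at most some fixed small constant. Moreover, $L(1-p) = L(p)$ and $L(\frac12) = \infty$.

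A \emph{half-plane based at $u \in V$} is the set of vertices lying strictly on one side of one of the three lattice lines through $u$. Given such a half-plane $\HH_u$, and integers $1 \leq r \leq R$, consider the semi-annulus $\{x \in \HH_u : r \leq |x-u| \leq R\}$. A crossing of it is a path within it from $\{|x-u| = r\}$ to $\{|x-u| = R\}$. We set
\begin{align*}
\arm_1(u;r,R) &:= \{\text{the semi-annulus has an occupied crossing}\},\\
\arm_2(u;r,R) &:= \{\text{the semi-annulus has an occupied crossing and a vacant crossing}\}.
\end{align*}
By symmetry, the probabilities of these events depend neither on $u$ nor on the choice of $\HH_u$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Classical properties}

\begin{enumerate}[(i)]
\item \emph{Critical exponents} (\cite{Ke1987} and \cite{SW2001}; see Section~7 of \cite{No2008}). As $p \searrow \frac12$,
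\begin{equation} \label{eq:exponents}
\theta(p) = \big(p-\tfrac12\big)^{\frac{5}{36}+o(1)} \quad \text{and} \quad L(p) = \big(p-\tfrac12\big)^{-\frac43+o(1)}.
\end{equation}

\item \emph{Exponential decay} (Lemma~39 and Section~7.4 of \cite{No2008}). For all $p < \frac12$ and $r \geq 1$,
\begin{equation} \label{eq:decay}
\PP_p(\text{an occupied path joins $0$ to distance $r$}) \leq C e^{-cr/L(p)}.
\end{equation}
By symmetry, the same bound holds for vacant paths when $p > \frac12$.

\item \emph{Two arms in the half-plane.} For all $1 \leq r \leq R$,
\begin{equation} \label{eq:two_arm}
\PP_{1/2}\big(\arm_2(u;r,R)\big) \leq C \, \frac{r}{R}.
\end{equation}
See Theorem~24 and Section~4.6 of \cite{No2008}, or Lemma~A.1 of \cite{LSW2002} together with the color switching in Remark~2 of \cite{SW2001}.

\item \emph{One arm in the half-plane, near criticality.} For every $a \in (0,\frac13)$, there is $C = C(a)$ such that for all $p > \frac12$ and $1 \leq m \leq (p-\frac12)^{-\frac43+a}$,
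\begin{equation} \label{eq:one_arm}
\PP_p\big(\arm_1(u;1,m)\big) \leq C m^{-\frac13+a}.
\end{equation}
This combines the half-plane exponent $\frac13$ of \cite{SW2001} with Kesten's stability below the characteristic length \cite{Ke1987}. That stability is also an input in \cite{BN2025}, where it is quoted for all cones. Since it is usually stated in the full plane, we derive \eqref{eq:one_arm} in Appendix~\ref{sec:appendix}.
\end{enumerate}

\section{Fuses} \label{sec:fuses}

\subsection{Births and clocks}

Give each $x \in V$ an independent birth time $\tau_x$, exponential with mean $1$. We call $x$ \emph{$t$-occupied} if $\tau_x \leq t$, and \emph{$t$-vacant} otherwise. These terms ignore the fires, and the $t$-occupied vertices have law $\PP_{p(t)}$. In the forest fire process, $x \in H_N$ is occupied at time $t$ exactly when it is $t$-occupied and has not yet burnt. Independently of the births, give each $u \in \dout H_N$ its own Poisson clock of rate $\lambda \in (0,\infty)$. A \emph{ring} is a pair $(u,s)$ such that the clock of $u$ rings at time $s$.

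If $\zeta < \infty$, we take $\lambda = \zeta$, and every ring is a strike. If $\zeta = \infty$, each vertex $u$ with $|u| = N$ burns at the moment of its birth, together with the adjacent clusters, and there are no other fires. So inside $H_{N-1}$ we see the process in which $\lambda = 1$ and only the first ring of each clock is a strike. Replacing $N$ by $N-1$ does not affect Theorem~\ref{thm:main}. Hence, in both cases, we may work in $H_N$ under the following assumption:
\begin{center}
\emph{every strike is a ring, and the first ring of each clock is a strike.}
\end{center}

For each $u \in \dout H_N$, fix a half-plane $\HH_u$ based at $u$ and containing $H_N$. We say that $u$ has an \emph{$s$-arm of length $r$} if $\arm_1(u;1,r)$ holds for the $s$-occupied vertices. We use two immediate properties of the dynamics.
\begin{enumerate}
\item[(F1)] If a strike $(u,s)$ burns a vertex $x$, then $u$ has an $s$-arm of length $|x-u|$.
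\item[(F2)] If a connected set is entirely occupied at some time, then the next fire to touch it burns all of it.
\end{enumerate}

From now on, we fix $\delta \in (0,\frac1{30})$ and $\ve > 0$, we assume that $N$ is large, and we set
$$n := \big\lceil N^{\frac{12}{13}+2\delta} \big\rceil \quad \text{and} \quad t_r^{\pm} := t_c \pm r^{-\frac34+\delta} \quad (r \geq 1).$$
Note that $n = o(N)$. Constants may depend on $\delta$, $\ve$ and $\lambda$, but not on $N$.

\subsection{The reach of a fire}

By \eqref{eq:exponents}, $L(p(t_r^{\pm})) = r^{1-\frac43\delta+o(1)}$. Thus \eqref{eq:decay} gives, for large $r$ and every vertex $x$,
\begin{equation} \label{eq:stretched}
\PP\big(\text{a $t_r^-$-occupied or a $t_r^+$-vacant path joins $x$ to distance $r-1$}\big) \leq e^{-r^{\delta}}.
\end{equation}

\begin{lemma} \label{lem:reach}
For all $u \in \dout H_N$ and $r \geq 1$,
$$\int_0^{t_r^+} \PP(u \text{ has an $s$-arm of length } r) \, ds \leq C r^{-\frac{13}{12}+2\delta}.$$
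\end{lemma}

\begin{proof}
We may assume that $r$ is large. For $s \leq t_r^-$, the integrand is at most $2e^{-r^\delta}$, by \eqref{eq:stretched} applied to the two neighbors of $u$ in $\HH_u$. On the remaining interval, of length $2r^{-\frac34+\delta}$, it is at most the probability of a $t_r^+$-arm of length $m := \lfloor r^{1-2\delta} \rfloor$. Since $p(t_r^+) - \frac12 \leq r^{-\frac34+\delta}$, we can apply \eqref{eq:one_arm} with $a = \frac{\delta}{3}$. It bounds this probability by $Cm^{-\frac13+\frac{\delta}{3}} \leq Cr^{-\frac13+\delta}$, and the lemma follows.
\end{proof}

\subsection{Existence and survival of fuses}

A \emph{block} is a parallelogram $B$ made of two lattice rhombi of $2n \times 2n$ vertices, placed side by side, whose lowest row lies in the middle third of the bottom side of $H_N$. Its $j$th row is at distance exactly $j$ from $\dout H_N$. Let $U_B$ be the set of vertices of $\dout H_N$ within distance $n$ of $B$, so that $|U_B| \leq Cn$.

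\begin{definition}
A \emph{fuse} in a block $B$ is a connected $t_c$-occupied set $\gamma \subseteq B$ with the following property. There is a connected $t_c$-vacant set $\gamma^* \subseteq B$ such that every vertex of $\gamma$ has a neighbor in $\gamma^*$, and each of $\gamma$ and $\gamma^*$ meets both the lowest and the highest row of $B$.
\end{definition}

\begin{lemma} \label{lem:exist}
A block contains a fuse with probability at least $\frac14$.
\end{lemma}

\begin{proof}
By self-duality, with probability $\frac14$ the left rhombus has a $t_c$-occupied vertical crossing and the right rhombus has a $t_c$-vacant one. Choose these crossings so that they meet the lowest and highest rows only at their ends. Along the lowest row, the state changes an odd number of times between the two crossings. Each change starts an interface, that is, a path of the dual hexagonal lattice with $t_c$-occupied vertices on one side and $t_c$-vacant vertices on the other. An interface cannot cross either crossing, so it ends at another of these changes or on the highest row. By parity, some interface reaches the highest row. Its two sides are the required sets $\gamma$ and $\gamma^*$.
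\end{proof}

We now single out the rings that could damage a fuse. The definition depends only on the birth times, and does not refer to any particular fuse.

\begin{definition}
A pair $(u,s) \in \dout H_N \times [0,t_c]$ is \emph{dangerous} if, for some $r \in \{1,2,4,\ldots\}$ with $r < n$, the vertex $u$ has an $s$-arm of length $r$, and $\arm_2(u;2r,2n)$ holds at time $t_c$.
\end{definition}

\begin{lemma} \label{lem:danger}
If a strike $(u,s)$ with $s \leq t_c$ burns a vertex $x$ of a fuse, and $|x-u| < n$, then $(u,s)$ is dangerous.
\end{lemma}

\begin{proof}
Let $r$ be the power of $2$ with $r \leq |x-u| < 2r$. By (F1), $u$ has an $s$-arm of length $r$. The fuse $\gamma$ contains $x$, and $\gamma^*$ contains a neighbor of $x$, so both sets come within distance $2r$ of $u$. Both also meet the highest row of the block, which is at distance at least $2n$ from $u$. As they are connected subsets of $\HH_u$, the event $\arm_2(u;2r,2n)$ holds at time $t_c$.
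\end{proof}

Call a block $B$ \emph{good} if no ring $(u,s)$ with $u \in U_B$ is dangerous, and $B$ contains a fuse adjacent to a vertex $w \in \dout H_N$ whose clock first rings during $(t_c,t_c+\ve)$. The next lemma is the main step of the proof.

\begin{lemma} \label{lem:good}
There is $c_0 > 0$, independent of $N$, such that each block is good with probability at least $c_0$.
\end{lemma}

\begin{proof}
Let
$$W := \sum_{u \in U_B} \int_0^{t_c} \mathbf{1}\{(u,s) \text{ is dangerous}\} \, ds.$$
For given $u$, $s$ and $r$, the two events in the definition of a dangerous pair are independent: the first involves vertices at distance at most $r$ from $u$, and the second involves vertices at distance at least $2r$. So Lemma~\ref{lem:reach} and \eqref{eq:two_arm} give
$$\EE[W] \leq Cn \sum_{r = 1,2,4,\ldots} r^{-\frac{13}{12}+2\delta} \cdot \frac{r}{n} = C \sum_{j \geq 0} 2^{-j(\frac1{12}-2\delta)} =: C_0 < \infty.$$
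By Markov's inequality and Lemma~\ref{lem:exist}, with probability at least $\frac18$ the block contains a fuse and $W \leq 8C_0$.

Condition on birth times for which this holds, and choose a fuse and a vertex $w \in U_B$ adjacent to it. The clocks are still independent Poisson processes. With probability at least $e^{-\lambda W}$, those in $U_B \setminus \{w\}$ have no dangerous ring. Independently, with probability $e^{-\lambda t_c}(1-e^{-\lambda\ve})$, the clock of $w$ first rings during $(t_c,t_c+\ve)$, and then it has no dangerous ring either. We can thus take $c_0 = \frac18 e^{-8\lambda C_0} e^{-\lambda t_c}(1-e^{-\lambda\ve})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

Let $\ul t := t_n^+$. Fix a family of at least $cN/n$ blocks at mutual distances greater than $6n$, and consider the events
\begin{align*}
E_1 &:= \{\text{there is no ring $(u,s)$ with $s \leq \ul t$ such that $u$ has an $s$-arm of length $n$}\},\\
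E_2 &:= \{\text{no $\ul t$-vacant path in $H_N$ joins two vertices at distance $n$ or more}\},\\
E_3 &:= \{\text{some block of the family is good}\}.
\end{align*}
Each of them has probability tending to $1$. Indeed, the clocks are independent of the births, so the mean number of rings violating $E_1$ is bounded by Lemma~\ref{lem:reach}:
$$\PP(E_1^c) \leq CN n^{-\frac{13}{12}+2\delta} \leq CN^{-\frac{25}{78}\delta+4\delta^2} \longrightarrow 0.$$
By \eqref{eq:stretched},
\begin{equation} \label{eq:E2}
\PP(E_2^c) \leq CN^2 e^{-n^{\delta}}.
\end{equation}
Finally, whether $B$ is good depends only on the births and clocks within distance $3n$ of $B$. The blocks of the family are therefore good independently, and $\PP(E_3^c) \leq (1-c_0)^{cN/n} \to 0$ by Lemma~\ref{lem:good}.

\paragraph{A circuit burns.} Assume that $E := E_1 \cap E_2 \cap E_3$ occurs. By $E_1$ and (F1),
\begin{equation} \label{eq:intact}
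\text{no vertex of $H_{N+1-n}$ has burnt by time $\ul t$.}
\end{equation}
By $E_2$, no $\ul t$-vacant path crosses the annulus $\{N+1-2n \leq |x| \leq N+1-n\}$. So this annulus contains a $\ul t$-occupied circuit $\calO$ surrounding $0$. By \eqref{eq:intact}, $\calO$ is occupied at time $\ul t$ in the forest fire process.

Take a good block $B$, with its fuse $\gamma$ and its vertex $w$. Suppose that a strike $(u,s)$ with $s \leq t_c$ burns a vertex $x \in \gamma$. Then $|x-u| < n$, by $E_1$ and (F1). Hence $u \in U_B$, and $(u,s)$ is dangerous by Lemma~\ref{lem:danger}. This is impossible, since $B$ is good. So $\gamma$ is entirely occupied at time $t_c$.

At the first ring of $w$ at the latest, a fire touches $\gamma$. By (F2), all of $\gamma$ therefore burns at a single time $T < t_c+\ve$. Since $\gamma$ crosses the annulus, it meets $\calO$. Thus $T > \ul t$ by \eqref{eq:intact}, and a second use of (F2) shows that
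\begin{equation} \label{eq:burns}
\text{every connected set which contains $\calO$ and is occupied at time $\ul t$ burns at time $T$.}
\end{equation}

\paragraph{Proof of \eqref{eq:main}.} On $E$, the circuit $\calO$ is burnt from time $T$ on, so no later fire can reach $0$. If $0$ burns, it therefore does so before time $t_c+\ve$, and it is joined to distance $N$ by a $(t_c+\ve)$-occupied path. As $\PP(E) \to 1$, we get
$$\limsup_{N \to \infty} \PP_N(0 \text{ is eventually burnt}) \leq \theta\big(p(t_c+\ve)\big).$$
By \eqref{eq:exponents}, the right-hand side tends to $0$ as $\ve \to 0$.

\paragraph{Proof of \eqref{eq:main_quant}.} Take $\ve = 1$, and let $G$ be the event that a $\ul t$-occupied path joins $0$ to distance $\lfloor N/2 \rfloor$. On $G \cap E$, the $\ul t$-occupied cluster of $0$ meets $\calO$. Otherwise, it would lie inside $\calO$, and it would be surrounded by a $\ul t$-vacant circuit in $H_N$ of diameter at least $\lfloor N/2 \rfloor \geq n$, contradicting $E_2$. A $\ul t$-occupied path from $0$, stopped when it first meets $\calO$, stays in $H_{N+1-n}$. By \eqref{eq:intact} it is occupied at time $\ul t$, so $0$ burns by \eqref{eq:burns}.

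The event $G$ depends only on the births in $H_{\lfloor N/2 \rfloor}$. The event $E_1 \cap E_3$ depends only on the clocks, and on the births within distance $2n$ of $\dout H_N$. These two events are thus independent, and for large $N$,
$$\PP_N(0 \text{ is eventually burnt}) \geq \PP(G)\,\PP(E_1 \cap E_3) - \PP(E_2^c) \geq \tfrac12 \theta\big(p(\ul t)\big) - CN^2e^{-n^{\delta}},$$
where we used \eqref{eq:E2}. By \eqref{eq:exponents},
$$\theta\big(p(\ul t)\big) = n^{-\frac{5}{36}(\frac34-\delta)+o(1)} \geq n^{-\frac{5}{48}} \geq cN^{-\frac{5}{52}-\frac{5}{24}\delta}.$$
This proves \eqref{eq:main_quant} for $\delta < \frac1{30}$, and hence for all $\delta > 0$. \qed

\appendix

\section{The half-plane arm near criticality} \label{sec:appendix}

We derive \eqref{eq:one_arm} by Kesten's method \cite{Ke1987}, which is to apply Russo's formula and count pivotal vertices. This is a fact about Bernoulli percolation alone, and we claim no novelty for it. We use two published estimates, valid for every $b > 0$ with $C = C(b)$.
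\begin{enumerate}[(a)]
\item For $1 \leq r \leq R$, we have $\PP_{1/2}(\arm_1(u;r,R)) \leq CR^b (r/R)^{1/3}$. This is Theorem~3 of \cite{SW2001}, combined with the multiplicativity property stated just after it.
\item For $1 \leq r \leq L(q)$, the $\PP_q$-probability that four paths, alternately occupied and vacant, join neighbors of a given vertex to distance $r$ is at most $Cr^{-5/4+b}$. This is Theorem~4 of \cite{SW2001}, combined with Theorem~27 of \cite{No2008}.
\end{enumerate}

\begin{proof}[Proof of \eqref{eq:one_arm}]
Take $u = 0$ and the upper half-plane $\HH_0$. Set $b = \frac a4$, $\sigma = p - \frac12$ and $M = \sigma^{-\frac43+a}$. We may assume that $\sigma$ is small, since otherwise $M$ is bounded. Then $M \leq L(q)$ for all $q \in [\frac12,p]$, by \eqref{eq:exponents}. We have to bound
$$F := \max_{1 \leq m \leq M} m^{\frac13-a} \, \PP_p\big(\arm_1(0;1,m)\big).$$

Fix $m \leq M$ and $q \in [\frac12,p]$, and let $\Lambda = \HH_0 \cap H_m$. For $x \in \Lambda$, let $k = |x|$, let $z$ be a vertex outside $\Lambda$ nearest to $x$, and let $d = |x-z|$, so that $d \leq k$. Note that $\Lambda$ lies in a half-plane based at $z$. We claim that
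\begin{equation} \label{eq:pivotal}
\PP_q\big(x \text{ is pivotal for } \arm_1(0;1,m)\big) \leq C \cdot Fk^{-\frac13+a} \cdot d^{-\frac54+b} \cdot k^b (d/k)^{\frac13}.
\end{equation}
As $F \geq \frac12$, we may assume that $k \geq 16$. If $x$ is pivotal, it has four alternating arms in $\Lambda$. The occupied ones go to a neighbor of $0$ and to $\{|y| = m\}$. The vacant ones end on the lowest row of $\Lambda$, on opposite sides of $0$. By convexity of the norm, one of the latter ends at distance at least $k-1$ from $x$. When $d \leq k/8$, the following events therefore occur:
\begin{itemize}
\item the event $\arm_1(0;1,\lfloor k/4 \rfloor)$;
\item four alternating arms from $x$ to distance $d-1$ (no condition if $d = 1$);
\item a vacant crossing of the semi-annulus around $z$ with radii $2d$ and $\lfloor k/2 \rfloor$.
\end{itemize}
They involve disjoint sets of vertices. The first is most likely at $q = p$, and the third at $q = \frac12$. The definition of $F$, (b) and (a) then give the three factors in \eqref{eq:pivotal}. When $d > k/8$, the first event together with four arms from $x$ to distance $\lfloor k/8 \rfloor$ gives the same bound. This proves the claim.

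Among the vertices $x \in \Lambda$ with $K \leq |x| < 2K$, at most $CK$ share any given value of $d$. Their total contribution to \eqref{eq:pivotal} is thus at most
$$CFK^{-\frac13+a} \cdot K^{\frac23+b} \sum_{d \leq 2K} d^{-\frac{11}{12}+b} \leq CFK^{-\frac13+a} \cdot K^{\frac34+2b}.$$
We sum over dyadic $K \leq m$, integrate Russo's formula from $\frac12$ to $p$, and use (a) at $q = \frac12$. This yields
$$\PP_p\big(\arm_1(0;1,m)\big) \leq Cm^{-\frac13+a} \big(1 + \sigma M^{\frac34+2b} F\big).$$
Since $\sigma M^{\frac34+2b} \leq \sigma^{a/12}$, we obtain $F \leq C + C\sigma^{a/12}F$. Hence $F \leq 2C$ when $\sigma$ is small enough.
\end{proof}

\end{document}
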